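# Seiberg-like dualities with two adjoints on the squashed sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study 3d $\mathcal N=2$ $U(n)_k$ theories with arbitrary numbers of fundamentals and antifundamentals, two adjoints, and superpotential $\mathrm{Tr}\,X^{\ell+1}+\mathrm{Tr}\,XY^2$ with $\ell$ odd. We prove the conjectured equality of their $S^3_b$ partition functions with those of their Seiberg-like duals, for all ranks, levels and flavor numbers, with the global Chern–Simons terms in closed form. The proof assumes no duality. It rests on a factorization theorem and on a reflection formula for a sum over Young diagrams. The same two results give a new identity between $U(n)$ and $U(2s-n)$ theories in which the mass of the adjoint is free.

## 1 Introduction

Benini, Closset and Cremonesi [1] extended Aharony duality [2] to $U(n)_k$ theories with unequal numbers of fundamentals and antifundamentals, and determined the Chern–Simons (CS) terms that the duality induces for the global symmetries. Their partition function identities rest on theorems of van de Bult [3]. Analogous dualities exist with one adjoint [4, 5], and these have been reduced to dualities without adjoints by deconfinement [6, 7].

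The next case is Brodie's D-type theory with two adjoints [8], whose CS version appears in [9]. Hwang, Kim and Park [10] proposed its Aharony-like dual, tested it with the factorized superconformal index, and left a wall-crossing treatment open. The $S^3_b$ identity was obtained in [11] by reducing a conjectural 4d index identity, and Amariti and Morgante [12] took it as the starting point for the D-type analogue of the classification of [1]. D-type quivers with two nodes have recently been derived by deconfinement [13], but to our knowledge the one-node identity has remained a conjecture. In 4d only special cases are proven, even with one adjoint [14].

In this paper we prove it, together with all its chiral and CS versions (section 2). We first factorize the integral into vortex partition functions (section 3). We then identify these with an instanton sum and prove a reflection formula for that sum (section 4), which produces the monopoles of charge two. This gives the non-chiral identity (section 5). The others follow by real mass limits, which we control by dominated convergence (section 6). Finally we obtain a duality for $W=\mathrm{Tr}\,XY^2+\tilde QXQ$ that we have not found in the literature (section 7).

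Several ideas are borrowed. Factorization on $S^3_b$ goes back to [15], and the Higgs vacua we find are those of [10]. Dualities of vortex sums were related to wall-crossing in [16, 17, 18]. Our treatment of multiple poles adapts the wheel conditions of shuffle algebras [19] and the contour analysis of [20]. Lemma 2 is a variant of the residue formula of [21].

## 2 Dualities for $U(n)$ theories with "chiral" matter and two adjoints

### 2.1 The dual pairs

Fix an odd $\ell\ge1$ and put $d=3\ell$. The **electric** theory is $U(n)_k$ with $s_1$ antifundamentals $\tilde Q$, $s_2$ fundamentals $Q$, adjoints $X,Y$, and $W=\mathrm{Tr}\,X^{\ell+1}+\mathrm{Tr}\,XY^2$. The effective levels $k_\pm$ must be integers. We define

$$k_\pm=k\pm\tfrac12(s_2-s_1),\qquad s=\tfrac12\big(s_1+s_2+|k_+|+|k_-|\big),\qquad m=ds-n, \tag{2.1}$$

and assume $s\ge1$.

The **magnetic** theory [10, 12] is $U(m)_{-k}$ with two adjoints, dual quarks, and singlets for the mesons $\tilde QX^iY^jQ$ with $0\le i<\ell$, $0\le j\le2$. For each vanishing $k_\pm$ there are also $\ell+2$ singlets of topological charge $\pm1$ and $(\ell-1)/2$ singlets of charge $\pm2$.

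### 2.2 The $S^3_b$ partition function

Let $\omega_1=ib$, $\omega_2=i/b$, $2\omega=\omega_1+\omega_2$, $L=\mathbb Z\omega_1+\mathbb Z\omega_2$ and $L_+=\mathbb N\omega_1+\mathbb N\omega_2$, where $0\in\mathbb N$. We write $\Gamma$ for the hyperbolic gamma function (appendix A). The masses of $X$ and $Y$ are $\tau$ and

$$\sigma=\omega-\tau/2 .$$

The term $\mathrm{Tr}\,X^{\ell+1}$ fixes $\tau=\tau_*\equiv2\omega/(\ell+1)$, where $2\sigma=\ell\tau$. The partition function [22] is $Z_{n,k}(\mu;\nu;\xi)=\frac1{n!}\int I\,d^nx$, with

$$I=\frac{\prod_{i,j}\Gamma(\tau+x_i-x_j)\Gamma(\sigma+x_i-x_j)}{\prod_{i\ne j}\Gamma(x_i-x_j)}\prod_{i=1}^n e^{-\pi ikx_i^2+2\pi i\xi x_i}\prod_{a=1}^{s_1}\Gamma(\mu_a-x_i)\prod_{a'=1}^{s_2}\Gamma(\nu_{a'}+x_i). \tag{2.2}$$

Our $\xi$ is minus that of [1]. We set

$$\Sigma_\mu=\sum_a(\mu_a-\omega),\qquad\Sigma_\nu=\sum_{a'}(\nu_{a'}-\omega),\qquad\Delta=-\tfrac12(\Sigma_\mu+\Sigma_\nu+n\tau).$$

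All variables run over one contour $C$. We call $C$ admissible if it is a graph over the real axis, of slope at most a small $\theta$, that passes above the poles $-\nu_{a'}-L_+$.

- If $k_\pm\neq0$, the tail at $\mathrm{Re}\,x\to\pm\infty$ has slope $-\theta\,\mathrm{sgn}\,k_\pm$, so that the Gaussian decays.
- If $k_\pm=0$, that tail is horizontal. By (A.2) each pair of variables contributes $O(e^{\pi\,\mathrm{Im}\tau\,|\mathrm{Re}(x_i-x_j)|})$, and the tail converges for $\mathrm{Im}(\Delta\pm\xi)>-\frac12\mathrm{Im}\,\tau$.

The contour should also pass below the poles $\mu_a+L_+$. This is often impossible in the magnetic theory, so we need an analytic continuation.

Let $\mathcal P=\bigcup_a(\mu_a+\mathbb N\tau+\mathbb N\sigma+L_+)$. Two points of $C$ never differ by an element of $\tau+L_+$ or $\sigma+L_+$. Hence the common contour can be raised freely until it meets a point of $\mathcal P$. It can be moved across that point by leaving some variables on a small circle around it. These variables create new poles for the others: ascending ones near points of $\mathcal P$ above the contour, and descending ones below it. Therefore, for any admissible $C$ avoiding $\mathcal P$,

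$$Z=\sum_{j=0}^n\frac1{j!\,(n-j)!}\sum_{p\in\mathcal P_C^{\,j}}\oint_{T_p}d^jx\int_{C^{n-j}}I\,d^{n-j}x . \tag{2.3}$$

Here $\mathcal P_C$ is the finite part of $\mathcal P$ below $C$. The torus $T_p$ is a product of small circles whose radii increase in the order in which the points were crossed.

The right side is holomorphic in $\nu$ unless some $-\nu_{a'}$ lies in $\mathcal P$. With the circles held fixed it is also holomorphic in $b,\tau,\mu$. It is thus the analytic continuation of the integral, and we take it as the definition of $Z$.

### 2.3 The identity and the global Chern–Simons terms

Set $\tau=\tau_*$. The meson masses are shifted by $\Lambda=\{i\tau+j\sigma:0\le i<\ell,\ 0\le j\le2\}$. The monopole singlets contribute

$$\mathcal M(x)=\Gamma(x+\omega)\prod_{j=0}^{\ell}\Gamma\big(x+(j+\tfrac12)\tau\big)\prod_{j=1}^{(\ell-1)/2}\Gamma(2x+2j\tau). \tag{2.4}$$

Let $\gamma=(b^2+b^{-2})/12$ and $Q(x)=(x-\omega)^2+\gamma$. Let $Q_\Lambda(x)=\sum_{\lambda\in\Lambda}Q(x+\lambda)$, and let $Q_{\mathcal M}(x)$ be the sum of $Q$ over the arguments in (2.4). The set $\Lambda$ is symmetric about $3\sigma-\omega$, and the shifts in (2.4) are symmetric about $\omega$. So

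$$Q_\Lambda(x)=d(x-2\omega+3\sigma)^2+\text{const},\qquad Q_{\mathcal M}(x)=dx^2+\text{const},\qquad\mathcal M(x)\mathcal M(-x)=1. \tag{2.5}$$

Writing $k^>=\max(k,0)$ and $k^<=\min(k,0)$, put

$$k_\mu=k_-^>+k_+^<,\qquad k_\nu=k_+^>+k_-^<,\qquad k_{\mu\nu}=k_+^>k_-^>-k_+^<k_-^< .$$

**Theorem 1.** *Let $b>0$. For each vanishing $k_\pm$ assume $|\mathrm{Im}(\Delta\pm\xi)|<\frac12\mathrm{Im}\,\tau$. If $m<0$ then $Z_{n,k}=0$. If $m\ge0$ then, as meromorphic functions,*

$$\begin{aligned}Z_{n,k}(\mu;\nu;\xi)={}&e^{\frac{\pi i}2\Theta}\,\mathcal M(\Delta+\xi)^{\delta_{k_+,0}}\,\mathcal M(\Delta-\xi)^{\delta_{k_-,0}}\prod_{a,a'}\prod_{\lambda\in\Lambda}\Gamma(\mu_a+\nu_{a'}+\lambda)\\&\times Z_{m,-k}\Big(\tau-\sigma-\mu;\ \tau-\sigma-\nu;\ \xi+\tfrac32\sigma\big(|k_+|-|k_-|\big)\Big),\end{aligned} \tag{2.6}$$

*where $Z_{0,-k}=1$ and*

$$\begin{aligned}\Theta={}&2k(9m\sigma^2+ds\gamma)+2d\xi(\Sigma_\mu-\Sigma_\nu)+\sum_\pm\mathrm{sgn}(k_\pm)\,Q_{\mathcal M}(\Delta\pm\xi)\\&-k_\mu\sum_aQ_\Lambda(\mu_a+\omega)-k_\nu\sum_{a'}Q_\Lambda(\nu_{a'}+\omega)-k_{\mu\nu}Q_\Lambda(2\omega).\end{aligned} \tag{2.7}$$

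We have applied charge conjugation to the magnetic gauge group; $x\to-x$ restores the usual convention. The polynomial $\Theta$ contains all the relative global CS terms. In particular

$$\Delta k_{SU(s_1)}=\tfrac d2k_\mu,\qquad\Delta k_{SU(s_2)}=\tfrac d2k_\nu,\qquad\Delta k_{MM}=-\tfrac d2(\mathrm{sgn}\,k_++\mathrm{sgn}\,k_-),$$

where $M$ is the topological symmetry. These are $3\ell$ times the levels found in [1] without adjoints.

## 3 Factorization

In sections 3–5 we take $k=0$ and $s_1=s_2=s$. We take $b$ near the positive axis with $b^2\notin\mathbb R$, so that $L$ is discrete. The parameters $\mu,\nu$ are generic, and so is $\tau$ unless we say otherwise. We take $\mathrm{Re}\,\xi$ large and tilt both tails of $C$ upwards.

### 3.1 Characters and vacua

A character is a finite formal sum $E=\sum c_\alpha e^\alpha$ with integer coefficients, and $E^*=\sum c_\alpha e^{-\alpha}$. We write

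$$[\alpha]=2\sin(\pi\alpha/\omega_2),\qquad[E]=\prod_\alpha[\alpha]^{c_\alpha},\qquad\Gamma[E]=\prod_{\alpha\notin L}\Gamma(\alpha)^{c_\alpha}.$$

Put $q=e^{\omega_1}$, $t=e^\tau$, $y=e^\sigma$, $w=e^{2\omega}=ty^2$, $M=\sum e^{\mu_a}$, $\tilde M=\sum e^{\nu_{a'}}$, and $\kappa=t+y-1$. Then

$$w\kappa^*-\kappa=(1-t)(1-y+y^2). \tag{3.1}$$

Write $E\simeq E'$ if $F=E-E'$ satisfies $F=wF^*$. For example, $E\simeq-wE^*$. By the reflection formula, $E\simeq E'$ implies $\Gamma[E]=\Gamma[E']$.

For $v,\tilde v\in\mathbb N^n$ the difference equations give

$$I(x+v\omega_1+\tilde v\omega_2)=I(x)\,z^{|v|}\tilde z^{|\tilde v|}R_v(x)\tilde R_{\tilde v}(x),\qquad z=e^{2\pi i\xi\omega_1},\quad\tilde z=e^{2\pi i\xi\omega_2}. \tag{3.2}$$

Here $R_v$ is a product of factors $[\,\cdot\,]^{\pm1}$, and a tilde exchanges $\omega_1$ and $\omega_2$. The mixed signs cancel because the gamma functions come in pairs with opposite arguments in $x$. If $V=\sum_je^{x_j}$ records the current positions, raising $x_i$ by $\omega_1$ multiplies $R_v$ by

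$$\Big[e^{x_i}\Big(\tilde M-wM^*+(\kappa-w\kappa^*)(V-e^{x_i})^*\Big)\Big]. \tag{3.3}$$

For each flavor $a$ introduce *sites* $A_j=\mu_a+j\tau$ and $B_j=\mu_a+\sigma+j\tau$, $j\in\mathbb Z$. They are distinct modulo $L$. Join them by *forward* and *backward* arrows,

$$A_j\to A_{j+1},\qquad B_j\to B_{j+1},\qquad A_j\to B_j,\qquad\qquad B_{j+1}\dashrightarrow A_j .$$

The *shape* $(r_1,r_2)$, with $r_1\ge r_2\ge0$, is the set $\{A_0,\dots,A_{r_1-1},B_0,\dots,B_{r_2-1}\}$. A *vacuum* $S$ is a choice of shape for each flavor. A function $v:S\to\mathbb N$ is *monotone* if it does not decrease along forward arrows. Put

$$V_S=\sum_{x\in S}e^x,\qquad T_S=MV_S^*+\tilde MV_S+\kappa V_SV_S^*,\qquad\mathcal V_S(z)=\sum_{v\ \mathrm{monotone}}z^{|v|}R_v(S).$$

**Proposition 1.**

$$Z_{n,0}=\sum_{|S|=n}e^{2\pi i\xi\sum_{x\in S}x}\;\Gamma[T_S]\;\mathcal V_S(z)\,\tilde{\mathcal V}_S(\tilde z). \tag{3.4}$$

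### 3.2 Proof of the factorization

*Step 1: closing the contour.* At a fixed distance from its poles, $\Gamma(\alpha+x)\Gamma(\alpha'-x)=O(e^{c|x|})$. Indeed, $x$ can be moved to a bounded region in $O(|x|)$ lattice steps, each of which costs a bounded ratio of sines.

Only finitely many cosets of $L$ can carry poles. So in (2.3) we may use circles of fixed radii, and translate $C$ upwards with small detours around those cosets. On all contours $\mathrm{Im}\,x\ge c'|x|-c''$ with $c'>0$. Hence for large $\mathrm{Re}\,\xi$ the integrand is $O(e^{-\sum|x_i|})$. The terms with $j<n$ tend to zero, and $Z$ is $1/n!$ times an absolutely convergent sum of iterated residues.

Since $2\sigma=2\omega-\tau$, each residue is taken at $\epsilon=0$, where

$$x_i=\beta_i+v_i\omega_1+\tilde v_i\omega_2+\epsilon_i,$$

$\beta_i$ is a site and $v_i,\tilde v_i\ge0$. We may sum over all such points. The extra ones give zero, because a variable with no pole from a flavor or from an earlier variable has no residue.

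*Step 2: local form.* Let $\epsilon_{ij}=\epsilon_i-\epsilon_j$, let $\chi$ be the indicator function, and let $\doteq$ denote equality up to a holomorphic non-vanishing factor. The zeros and poles of $\Gamma$ give

$$I(\beta+\epsilon)\doteq\prod_{\beta_i=A_0}\epsilon_i^{-1}\prod_{i\to j}\epsilon_{ij}^{-1}\prod_{i\dashrightarrow j}\epsilon_{ij}\prod_{i<j,\ \beta_i=\beta_j}\epsilon_{ij}^2, \tag{3.5}$$

$$R_v(\beta+\epsilon)\doteq\prod_{i\to j}\epsilon_{ij}^{\chi(v_i>v_j)}\prod_{i\dashrightarrow j}\epsilon_{ij}^{-\chi(v_i<v_j)}\prod_{i<j,\ \beta_i=\beta_j}\epsilon_{ij}^{-\chi(v_i\ne v_j)}. \tag{3.6}$$

Thus every pole in $\epsilon_{ij}$ of the full integrand belongs to an arrow, and the contour crossed the tail of that arrow before its head. Any other order of the variables with this property gives the same iterated residue. Indeed, two such orders are related by exchanges of consecutive variables that share no pole.

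Define $\prec$ by increasing $\tilde v_i$, breaking ties by a fixed order compatible with the forward arrows. By (3.5) and (3.6), $\prec$ has the required property *for every $v$*. We may therefore sum over $v$ with $|v|=N$ under the residue. Put

$$G(\epsilon)=\prod_{i\dashrightarrow j}\epsilon_{ij}\sum_{|v|=N}R_v(\beta+\epsilon).$$

The only possible poles of $G$ are simple poles between variables on the same site. Since $G$ is symmetric in such variables, it is holomorphic.

Moreover, $G$ vanishes whenever $\epsilon_i=\epsilon_j=\epsilon_l$ on a triangle $i\to j\to l\dashrightarrow i$. This holds term by term, because $v_i>v_j$, or $v_j>v_l$, or $v_l\ge v_i$. The triangles are

$$(A_j,B_j,B_{j+1})\qquad\text{and}\qquad(A_j,A_{j+1},B_{j+1}).$$

Up to a holomorphic factor, the summed integrand is

$$G(\epsilon)\prod_{\beta_i=A_0}\epsilon_i^{-1}\prod_{\substack{i\prec j\\ \text{arrow from }i\text{ to }j}}\epsilon_{ij}^{-1}\prod_{\substack{i\prec j\\ \beta_i=\beta_j}}\epsilon_{ij}. \tag{3.7}$$

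*Step 3: only vacua contribute.* Suppose that some of the variables occupy a vacuum $S$, one on each site. We define a holomorphic function $G_S$ of the remaining variables. For each flavor, with shape $(r_1,r_2)$:

1. Set $\epsilon(A_j)=\eta_j$ for $j<r_1$, and $\epsilon(B_j)=\eta_j$ for $j<r_2$.
2. Divide by $\prod_{j\le r_2-2}(\eta_j-\eta_{j+1})$. The first kind of triangle makes this possible.
3. Set all $\eta_j=0$.

Let $l$ be a remaining variable. After the first operation, the triangles also give a factor $\epsilon_l-\eta_j$ if $\beta_l=B_{j+1}$ with $0\le j<r_2$. They give a factor $\epsilon_l-\eta_{j+1}$ if $\beta_l=A_j$ with $-1\le j\le r_2-2$. These factors are distinct from those we divide by. If we then identify $\eta_{r_2}=\dots=\eta_{r_1-1}$, the second kind of triangle gives a factor $\epsilon_l-\eta_j$ for $\beta_l=B_{j+1}$ with $r_2\le j\le r_1-2$. Hence

$$\epsilon_l\mid G_S\quad\text{if}\quad\beta_l=A_j,\ -1\le j\le r_2-2,\qquad\text{or}\qquad\beta_l=B_j,\ 1\le j\le\max(r_2,r_1-1).$$

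We claim that the residues in any initial segment of $\prec$ vanish unless that segment occupies a vacuum $S$ once. If it does, we claim that they replace $G$ by $\pm G_S$ and set those $\epsilon_i$ to zero in the other factors.

Assume this, and let $l$ be the next variable. Counting the factors of (3.7) and the zero of $G_S$, its pole has order at most

$$\begin{aligned}\beta_l=A_j:&\quad\chi(0\le j\le r_1)+\chi(-1\le j\le r_2-2)-\chi(0\le j<r_1)-\chi(-1\le j\le r_2-2),\\ \beta_l=B_j:&\quad\chi(0\le j<r_1)+\chi(1\le j\le r_2)-\chi(0\le j<r_2)-\chi\big(1\le j\le\max(r_2,r_1-1)\big).\end{aligned}$$

This equals $1$ at $A_{r_1}$, and at $B_{r_2}$ if $r_2<r_1$. It equals $0$ elsewhere. So the pole is simple, and it occurs only if $S\cup\{\beta_l\}$ is a vacuum.

The residue contains $G_S|_{\epsilon_l=0}$, except at $B_{r_2}$ with $r_2\ge1$, where it contains $(G_S/\epsilon_l)|_{\epsilon_l=0}$. In both cases this is $\pm G_{S\cup\{\beta_l\}}$. In the second case, the factor $\epsilon_l-\eta_{r_2-1}$ becomes the new divisor in operation 2. This proves the claim.

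*Step 4: evaluation.* Now $\beta$ enumerates a vacuum $S$, in one of $n!$ ways. Each term of $G$ is separately holomorphic, so step 3 applies to each $v$. Every initial segment must be a vacuum, so $\tilde v$ is monotone. By the symmetry $\omega_1\leftrightarrow\omega_2$, so is $v$.

Then $R_v\doteq1\doteq\tilde R_{\tilde v}$ and all poles are simple, so these two factors are just evaluated at $\epsilon=0$. In $I(\beta+\epsilon)$ each variable meets one net factor $\Gamma(-\epsilon_i)$, whose contour integral is $1$. The non-singular gamma functions multiply to $\Gamma[T_S]$. ∎

### 3.3 The perturbative factor near $\tau_*$

Most weights of $T_S$ depend on the generic masses, or lie in $\sigma+\mathbb Z\tau+L$. The latter stay away from $L$ near $\tau_*$, because $\ell$ is odd:

$$\sigma+j\tau_*=\frac{\ell+2j}{2\ell+2}\,(\omega_1+\omega_2)\notin L. \tag{3.8}$$

For a flavor of shape $(r_1,r_2)$, put $E_i=1+t+\dots+t^{r_i-1}$. The remaining weights are

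$$\begin{aligned}&E_1^*+(t-1)(E_1E_1^*+E_2E_2^*)+E_1E_2^*+y^2E_2E_1^*\\&\qquad\simeq t^{r_1}E_1^*+(t^{r_2}-t^{r_1})E_2^*=\sum_{j=1}^{r_1-r_2}t^j+\sum_{j=1}^{r_2}t^j,\end{aligned}$$

where we used $y^2E_2E_1^*\simeq-tE_1E_2^*$.

Hence $\Gamma[T_S]$ extends holomorphically to $\tau_*$. Since $\Gamma((\ell+1)\tau_*)=0$, the extension vanishes there unless every shape satisfies

$$r_1-r_2\le\ell,\qquad r_2\le\ell. \tag{3.9}$$

If (3.9) holds, the reduced character has no weight in $L$ at $\tau_*$. The limit is then $\Gamma[T_S]$ as defined directly at $\tau_*$.

## 4 Vortex partition functions and wall-crossing

Outside brackets, $q,t,y$ now denote the numbers obtained from $e^\alpha\mapsto e^{2\pi i\alpha/\omega_2}$. They satisfy $ty^2=q$.

### 4.1 A sum over Young diagrams

Take parameters $u_\alpha,p_\alpha$ for $\alpha=1,\dots,\rho$, and a $\rho$-tuple $\lambda$ of Young diagrams. Place the box $(i,j)$ of $\lambda_\alpha$ at $u_\alpha+(i-1)\omega_1-(j-1)\tau$. Let $K_\alpha$ be the character of these positions, $K=\sum K_\alpha$ and $U=\sum e^{u_\alpha}$. Define

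$$\mathcal Y_\lambda(\phi)=\big[e^\phi\big(U^*-(1-q^{-1})(1-t)K^*\big)\big]=\frac{\prod_{x\ \mathrm{addable}}[\phi-x]}{\prod_{x\ \mathrm{removable}}[\phi-x-\omega_1+\tau]},$$

$$f_\lambda(\phi)=\frac{\mathcal Y_\lambda(\phi+\sigma)}{\mathcal Y_\lambda(\phi)\,\mathcal Y_\lambda(\phi+2\sigma)}\prod_\alpha[\phi+p_\alpha].$$

Adding a box $x$ multiplies $f_\lambda$ by $\mathcal K^0(\phi-x)\,\mathcal K^Y(\phi-x)$, with the even kernels

$$\mathcal K^0(\phi)=\prod_\pm\frac{[\pm\phi][\pm\phi+\tau-\omega_1]}{[\pm\phi+\tau][\pm\phi-\omega_1]},\qquad\mathcal K^Y(\phi)=\prod_\pm\frac{[\pm\phi+\sigma-\omega_1]}{[\pm\phi+\sigma]}.$$

Define weights by $R(\emptyset)=1$ and

$$R(\lambda+x)=R(\lambda)\,c_0\lim_{\phi\to x}[\phi-x]f_\lambda(\phi),\qquad c_0=\frac{[2\omega-\tau][2\omega-\sigma]}{[\tau][\sigma][2\omega]}. \tag{4.1}$$

The order of the boxes does not matter, since the kernels are even. Set

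$$\mathcal Z(u,p;z)=\sum_\lambda z^{|\lambda|}R(\lambda).$$

This series is invariant under the common shift $(u,p)\to(u+c,p-c)$. It is a Nekrasov sum with "half" of an adjoint hypermultiplet.

We use the standard character formula [23, Theorem 2.11]. It says that

$$N_{\alpha\beta}=K_\alpha e^{-u_\beta}+q^{-1}t\,e^{u_\alpha}K_\beta^*-(1-q^{-1})(1-t)K_\alpha K_\beta^*$$

is a sum of $|\lambda_\alpha|+|\lambda_\beta|$ monomials $e^{u_\alpha-u_\beta}q^it^j$. For $\alpha=\beta$ they have the form $q^it^{j+1}$ or $q^{-i-1}t^{-j}$ with $i,j\ge0$. Collecting the factors in (4.1),

$$R(\lambda)=\pm\frac{\prod_{\alpha<\beta}[yN_{\alpha\beta}]}{\prod_{\alpha,\beta}[N_{\alpha\beta}]}\prod_{x\in\lambda}\prod_\alpha[x+p_\alpha]\times\big(\text{powers of }[\sigma+i\omega_1+j\tau]\big). \tag{4.2}$$

**Lemma 1.** *For a vacuum $S$ take $\rho=2s$, with two pairs $(u,p)$ for each flavor of shape $(r_1,r_2)$:*

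$$u=(A_{r_1-1},\,B_{r_2-1}),\qquad p=(\nu_a,\ \tau-\sigma-\mu_a). \tag{4.3}$$

*Then $\mathcal V_S(z)=\mathcal Z(u,p;z)$. Each $R(\lambda)$ is holomorphic in $(u,p,\tau)$ near these values, including at $\tau=\tau_*$.*

*Proof.* At $\tau_*$ every weight of $N_{\alpha\alpha}$ has a nonzero $\omega_1$ component, so its sine does not vanish. The other denominators of (4.2) are nonzero by (3.8) and by genericity. This proves holomorphy.

By (3.1), summing the geometric series in $V_S^*$ gives

$$\tilde M-wM^*+(\kappa-w\kappa^*)V_S^*=\sum_\alpha e^{p_\alpha}-(1-y+y^2)U^*. \tag{4.4}$$

Work at a fixed order in $z$. Continue both rows of each shape far to negative $j$, and displace the $B$ rows by a small $\delta$. A tuple $\lambda$ is then a function $v$ on the extended rows that does not decrease along either row.

The character defining $\mathcal Y_\lambda$ equals $(1-t)V^*$, where $V$ records the shifted positions. This holds up to terms from the far ends of the rows, which are regular at all boxes. Also

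$$c_0\lim_{\phi\to0}[\phi]\,[(\kappa-w\kappa^*)e^\phi]=1.$$

So (4.1) has the same two-body factors as (3.3).

By (3.6) those factors have order $\delta^{n_1-n_2}$. Here $n_1$ counts the $j$ with $v(A_j)>v(B_j)$, and $n_2$ counts those with $v(A_j)>v(B_{j+1})$. If $j$ is counted by $n_2$, then both $j$ and $j+1$ are counted by $n_1$. Thus $n_1>n_2$ unless $v$ is monotone.

The factor $[x+\tau-\sigma-\mu_a]$ vanishes at $x=B_{-1}$. So as $\delta\to0$ only monotone $v$ with $v(B_{-1})=0$ survive, and these are supported on $S$. They can be built through monotone steps without meeting a singular factor. By (4.4), the recursions (3.3) and (4.1) then coincide. ∎

### 4.2 Poles in the parameters $u$

Define the reflected sum

$$\mathcal Z'(u,p;z)=\mathcal Z(-\tau-u,\ 2\omega-p;\ z).$$

Under $\phi\to-\phi-2\omega$ its function $f_\emptyset$ becomes that of $\mathcal Z$. So $\mathcal Z'$ collects residues of the same integrand, starting from the poles $u_\alpha-2\sigma$ instead of $u_\alpha$. For the rest of this section $q$ and $t$ are generic. Shifting one $u_\alpha$ by $\omega_2$ only changes the sign of $z$, so we ignore such shifts.

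**Lemma 2.** *The coefficients of $\mathcal Z$ and $\mathcal Z'$ have poles in $u$ only at $u_\beta=u_\alpha+i\omega_1-j\tau$ with $i,j\ge1$. These poles are simple, and*

$$\mathrm{Res}\,\mathcal Z(u)=c\,z^{ij}\mathcal Z(\hat u),\qquad\mathrm{Res}\,\mathcal Z'(u)=c\,z^{ij}\mathcal Z'(\hat u),$$

*with the same $c$. Here $\hat u_\alpha=u_\alpha+i\omega_1$, $\hat u_\beta=u_\alpha-j\tau$, and the other entries are unchanged.*

*Proof.* By (4.2), poles can occur only at $u_\beta-u_\alpha=i\omega_1-j\tau$ with $i,j\in\mathbb Z$. Let $R^0$ be defined by (4.1) with $f_\lambda$ replaced by $f^0_\lambda=1/(\mathcal Y_\lambda(\phi)\mathcal Y_\lambda(\phi+2\sigma))$. For a symmetric function $g$ of $N$ box positions, put

$$\mathcal S^+[g]=\sum_{|\lambda|=N}R^0(\lambda)\,g(\lambda).$$

Let $\mathcal S^-[g]$ be the corresponding sum over the reflected boxes. The coefficients of $z^N$ in $\mathcal Z$ and $\mathcal Z'$ are $\mathcal S^\pm[g]$ for

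$$g=\prod_l\prod_\alpha[\phi_l+p_\alpha][\phi_l-u_\alpha+\sigma]\prod_{l<l'}\mathcal K^Y(\phi_l-\phi_{l'}). \tag{4.5}$$

At a generic point of the divisor, this $g$ is holomorphic near all the box configurations.

We first treat symmetric Laurent polynomials $g$ in $\Phi_l=e^{2\pi i\phi_l/\omega_2}$. All the identities involved are rational, so we may assume $|q|<1<|t|$. Choose a circle $|\Phi|=\text{const}$ with all the points $u_\alpha-2\sigma$ outside it. Put

$$J[g]=\sum_{\lambda\ \mathrm{outside}}R^0(\lambda)\frac{c_0^{N'}}{N'!}\oint g(\lambda,\phi)\prod_{l<l'}\mathcal K^0(\phi_l-\phi_{l'})\prod_{l=1}^{N'}f^0_\lambda(\phi_l)\frac{d\phi_l}{i\omega_2},\qquad N'=N-|\lambda|.$$

The sum runs over tuples with all their boxes outside the circle.

Inside the circle, $f^0_\lambda$ has only simple poles, at addable boxes. When the circle shrinks across such a pole, at most one variable is captured, because $\mathcal K^0(0)=0$. The result is exactly the new term $\lambda+x$. So $J$ does not depend on the circle, and it is meromorphic in $u$.

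If $g$ is divisible by a high power of $\prod\Phi_l$, shrinking the circle to zero gives $J=\mathcal S^+[g]$. Now suppose that $g$ is a polynomial in the $\Phi_l^{-1}$ divisible by a high power of $\prod\Phi_l^{-1}$. When the $u_\alpha$ have nearly equal moduli $|\Phi|$, we can choose the circle so that only $\lambda=\emptyset$ occurs. Expanding it to infinity gives $J=\mathcal S^-[g]$, and this persists for all $u$ by continuation.

Near the divisor we may assume that $u_\alpha$ has modulus at least that of $u_\beta$. We may also place the other $u_\gamma$ at generic points of nearly the same modulus as $u_\beta$. Take the circle just inside the point $u_\beta-2\sigma$. Then only $\lambda_\alpha$ can have boxes outside, and the integrals are regular.

The weight $R^0(\lambda)$ is singular only if a box hits $u_\beta-2\sigma$. This means that $i,j\ge1$ and that $\lambda_\alpha$ contains the $i\times j$ rectangle $\Omega$. The pole is then simple. On the divisor,

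$$\mathcal Y_\Omega(\phi;u)=\mathcal Y_\emptyset(\phi;\hat u). \tag{4.6}$$

The box $(i+1,j+1)$ sits at $u_\beta$, inside the circle. So $\lambda_\alpha/\Omega$ is a pair of diagrams based at $\hat u_\alpha$ and $\hat u_\beta$. Every such pair outside the circle arises in this way. Therefore

$$\mathrm{Res}\,J[g]=\mathrm{Res}\,R^0(\Omega)\cdot J[g(\Omega,\cdot)](\hat u).$$

The resulting statements for $\mathcal S^\pm$ involve only finitely many derivatives of $g$ at finitely many configurations with $\Phi_l\ne0,\infty$. Such data can be matched by a Laurent polynomial of either kind. So the statements hold for (4.5) too. For that function, (4.6) gives $g(\Omega,\phi;u)=g(\Omega;u)\,g(\phi;\hat u)$. ∎

### 4.3 The reflection formula

Put

$$\Delta=\tfrac12\sum_\alpha(\sigma-u_\alpha-p_\alpha),\qquad D=e^{2\pi i\Delta/\omega_2}.$$

For the data (4.3), this is the $\Delta$ of section 2. The function $f_\lambda$ tends to $D$ as $\Phi\to0$ and to $D^{-1}$ as $\Phi\to\infty$. The kernels tend to $1$.

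**Proposition 2.** *We have $\mathcal Z=\mathcal W\,\mathcal Z'$, where*

$$\log\mathcal W=\sum_{j\ge1}\frac1j\left\{z^j(D^j-D^{-j})\,t^{j/2}\Big(\frac1{1-t^j}+\frac{y^j}{1-q^j}\Big)+z^{2j}\frac{(D^{2j}-D^{-2j})(t^{2j}-q^j)}{(1-t^{2j})(1-q^j)}\right\}. \tag{4.7}$$

*Proof.* Write $\log(\mathcal Z/\mathcal Z')=\sum_NL_Nz^N$. We show by induction on $N$ that

$$L_N=a_N(D^N-D^{-N}),$$

with $a_N$ independent of $\rho,u,p$.

Let $\mathcal W_<$ be the exponential of the terms of lower order. Then

$$\mathcal Z-\mathcal W_<\mathcal Z'=L_Nz^N+O(z^{N+1}).$$

Since $\sum\hat u=\sum u$ on the divisor, Lemma 2 shows that the residue of the left side is $O(z^{N+ij})$. So $L_N$ has no poles in $u$.

Now shift $(u_1,p_1)\to(u_1+x,p_1-x)$. Then $L_N$ is entire in $x$ and has period $\omega_2$. At the two ends of the cylinder, the first diagram decouples from the others. Label the two groups by $1$ and $2$, so that $D=D_1D_2$. In the limits, $\mathcal Z$ becomes $\mathcal Z_1(zD_2^{\mp1})\,\mathcal Z_2(zD_1^{\pm1})$, and likewise $\mathcal Z'$.

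By Liouville's theorem $L_N$ is constant in $x$, so

$$L_N=D_2^{-N}L_N^{(1)}+D_1^NL_N^{(2)}=D_2^NL_N^{(1)}+D_1^{-N}L_N^{(2)}.$$

It follows that

$$\frac{L_N^{(1)}}{D_1^N-D_1^{-N}}=\frac{L_N^{(2)}}{D_2^N-D_2^{-N}}.$$

The two sides depend on independent parameters, so they equal a constant $a_N$. This completes the induction.

It remains to compute $a_N$ in one example. Take $u=(0,\sigma)$ and $p=(2\sigma,\tau-\sigma)$, for which $D=t^{-1/2}$. The reflected data are (4.3) for the empty shape with $(\mu,\nu)=(-\sigma,3\sigma)$. Hence $\mathcal Z'=1$.

The original data are (4.3) for the shape $(1,1)$ with $(\mu,\nu)=(0,2\sigma)$. Write $v=(i,i+j)$ and $(a)_i=(a;q)_i$. Then (3.3) gives

$$\mathcal Z=\sum_{i,j\ge0}z^{2i+j}t^i\,\frac{(y^2)_i\,(y^3)_{i+j}}{(q)_i\,(qy)_{i+j}}\,\frac{(y^2)_j\,(q/y)_j}{(y^3)_j\,(q)_j}\,\frac{1-yq^j}{1-y}.$$

The sum over $i$ is ${}_2\phi_1(y^3q^j,y^2;yq^{j+1};q,tz^2)$. Heine's transformation [24] states that

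$${}_2\phi_1(a,b;c;q,x)=\frac{(abx/c)_\infty}{(x)_\infty}\,{}_2\phi_1(c/a,c/b;c;q,abx/c).$$

It gives

$$\mathcal Z=\frac{(y^2z^2)_\infty}{(tz^2)_\infty}\sum_{i,j\ge0}z^{2i+j}y^{2i}\,\frac{(t)_i\,(q/y)_{i+j}}{(q)_i\,(qy)_{i+j}}\,\frac{1-yq^j}{1-y}\,\frac{(y^2)_j}{(q)_j}. \tag{4.8}$$

The Rogers polynomials are defined by

$$\sum_NC_N(\zeta;\beta)\,x^N=\frac{(\beta\zeta x)_\infty(\beta x/\zeta)_\infty}{(\zeta x)_\infty(x/\zeta)_\infty}.$$

They obey Rogers' connection formula [24, §7.6],

$$C_N(\zeta;\beta')=\sum_{2i+j=N}\beta^i\,\frac{(\beta'/\beta)_i\,(\beta')_{i+j}}{(q)_i\,(q\beta)_{i+j}}\,\frac{1-\beta q^j}{1-\beta}\,C_j(\zeta;\beta).$$

The generating function gives $C_j(y^{1/2};y)=y^{-j/2}(y^2)_j/(q)_j$. With $\beta=y$ and $\beta'=q/y$, the double sum in (4.8) is therefore $\sum_N(y^{1/2}z)^NC_N(y^{1/2};q/y)$. Hence

$$\mathcal Z=\frac{(qz)_\infty\,(qz/y)_\infty\,(y^2z^2)_\infty}{(z)_\infty\,(yz)_\infty\,(tz^2)_\infty}.$$

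Its logarithm is (4.7) at $D=t^{-1/2}$. Since $D^N\ne D^{-N}$ there, this fixes every $a_N$. ∎

## 5 The non-chiral duality

**Passing to $\tau_*$.** On a small circle around $\tau_*$, formula (3.4) holds. There $|R_v|\le c^{|v|}$, since $R_v$ is a product of $O(|v|)$ bounded ratios of sines. By section 3.3 and Lemma 1, every term is holomorphic inside the circle.

By the maximum principle, (3.4) also holds at $\tau_*$. There $\mathcal V_S$ is given by Lemma 1, and the sum is restricted to (3.9). Each shape now has at most $3\ell$ sites, so $Z=0$ if $n>ds$.

**Vacua.** The set $\mu_a+\Lambda$ is the shape $(2\ell,\ell)$. Put $H=\sum_{\lambda\in\Lambda}e^\lambda$. From (3.1) and $y^2=t^\ell$,

$$(w\kappa^*-\kappa)H=1-y^6,\qquad H^*=wy^{-6}H. \tag{5.1}$$

Let $V^c=HM-V_S$ be the complement of $S$. Then $V_{S'}=y^3V^{c*}$ is a vacuum $S'$ for the magnetic masses $\mu'=\tau-\sigma-\mu$ and $\nu'=\tau-\sigma-\nu$. It has $m$ sites and shapes $(2\ell-r_1,\ \ell-r_2)$. The map $S\mapsto S'$ is a bijection between the vacua satisfying (3.9).

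**Perturbative factors.** Expanding and using (5.1),

$$T_S-T_{S'}-HM\tilde M=(1+\kappa H)H^*MM^*-E-wE^*,$$

where $E=\tilde MV^c+(1+\kappa H)MV^{c*}$. By (5.1), the first term on the right is also invariant under $F\mapsto wF^*$. So

$$\Gamma[T_S]=\Gamma[T_{S'}]\,\Gamma[HM\tilde M],$$

and the last factor is the meson product in (2.6).

**Vortices.** The data (4.3) of $S'$ are $u'=3\sigma-\tau-u$ and $p'=2\omega-3\sigma-p$. Up to a common shift, these are the reflected data. Both sides of Proposition 2 are regular here by Lemma 1. Hence

$$\mathcal V_S=\mathcal W\,\mathcal V_{S'},$$

with $\mathcal W$ independent of $S$.

At $\tau_*$ we have $q=t^{\ell+1}$, so

$$\frac{1}{1-t}=\frac{\sum_{j=0}^\ell t^j}{1-q},\qquad\frac{t^2-q}{1-t^2}=\sum_{j=1}^{(\ell-1)/2}t^{2j}.$$

Also $t^{1/2}y=e^{2\pi i\omega/\omega_2}$ and $z=e^{-2\pi i\xi/\omega_2}$. Comparing (4.7) with (A.3), and using (2.5),

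$$\mathcal W\tilde{\mathcal W}=e^{2\pi id\xi\Delta}\,\frac{\mathcal M(\Delta-\xi)}{\mathcal M(-\Delta-\xi)}=e^{2\pi id\xi\Delta}\,\mathcal M(\Delta-\xi)\,\mathcal M(\Delta+\xi).$$

**The phase.** Since $d\tau=6\sigma$,

$$\sum_{x\in S}x-\sum_{x\in S'}x+d\Delta=d\sum_a\mu_a+ds(3\sigma-\omega)-3\sigma m+d\Delta=\tfrac d2(\Sigma_\mu-\Sigma_\nu).$$

Summing over $S$ gives (2.6) for $k_\pm=0$, $b^2\notin\mathbb R$ and large $\mathrm{Re}\,\xi$.

**Continuation.** By continuity of (2.3), the identity extends to real $b$. The magnetic theory has $\Delta'=-\Delta$. So both integrals converge with horizontal tails in the connected domain $|\mathrm{Im}(\Delta\pm\xi)|<\frac12\mathrm{Im}\,\tau$.

For large $\mathrm{Re}\,\xi$ in that domain, tilting the tails upwards improves the decay and does not change the value. The identity therefore holds on the whole domain. This proves Theorem 1 for $k_\pm=0$.

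## 6 Real mass deformations

We follow the flows of [1, 12]. Let $b>0$ and $e_\pm=\mathrm{sgn}\,k_\pm$. To the light flavors add

$$|k_+|\ \text{factors}\ \Gamma\big(\omega+e_+(M_+-x)\big)\qquad\text{and}\qquad|k_-|\ \text{factors}\ \Gamma\big(\omega+e_-(M_-+x)\big).$$

The result is a level-zero parent theory with $s$ flavors of each kind. Give it the FI parameter $\xi_0=\xi-\frac12(k_+M_+-k_-M_-)$. Its value $\Delta_0$ of $\Delta$ then satisfies

$$\Delta_0\pm\xi_0=\Delta\pm\xi-k_\pm M_\pm .$$

When $k_\pm\ne0$, fix $\mathrm{Im}\,M_\pm$ so that this is real. Then section 5 applies to the parent theory. We let $\mathrm{Re}\,M_\pm=\Lambda_0\to+\infty$.

### 6.1 Convergence

We claim that

$$Z_{n,k}(\mu;\nu;\xi)=\lim_{\Lambda_0\to\infty}e^{\frac{\pi i}2n\left(k_+M_+^2+k_-M_-^2+2k\gamma\right)}\,Z^{\rm parent}. \tag{6.1}$$

For large $\Lambda_0$, the sign of $\Delta_0\pm\xi_0$ lets us tilt the parent's tails to the slopes $-\theta e_\pm$ of section 2.2. A fixed contour with these tails eventually passes on the correct side of all the heavy poles. So the same finite sum (2.3) computes $Z^{\rm parent}$ for all large $\Lambda_0$. By (A.2), the normalized integrand converges pointwise to (2.2).

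For domination, write $x=x'+ix''$ on the right tail and apply (A.4) to every flavor factor. Using $s_2-s_1=k_+-k_-$, the normalized one-body factor is bounded by a constant times

$$\begin{aligned}&\exp\Big(\pi x''\big\{(s_2-s_1+k_-)x'+k_+(\Lambda_0-|\Lambda_0-x'|)\big\}+cx'\Big)\\&\qquad=\exp\big(2\pi k_+x''\min(x',\Lambda_0)+cx'\big),\end{aligned}$$

with $c$ independent of $\Lambda_0$.

If $k_+\neq0$, then $k_+x''=-\theta|k_+|x'+O(1)$. For large $\Lambda_0$ the bound therefore decays uniformly, faster than the exponential growth of the two-body factors.

If $k_+=0$, the tail is horizontal and the normalized heavy factors are bounded on it. The estimate of section 2.2 then applies unchanged.

The left tail is treated in the same way. Dominated convergence gives (6.1). In particular $Z_{n,k}=0$ for $m<0$.

### 6.2 The magnetic side and the global Chern–Simons terms

The dual heavy quarks have the same form, with

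$$k'_\mp=-k_\pm,\qquad M'_\mp=M_\pm+3\sigma e_\pm .$$

So (6.1) applies to the magnetic theory. It gives level $-k$ and FI parameter $\xi+\frac32\sigma(|k_+|-|k_-|)$.

The heavy mesons and monopoles are evaluated with (A.2). This leaves (2.6), with $\Theta$ replaced by

$$\begin{aligned}\Theta(M)={}&\sum_\pm k_\pm\big(nM_\pm^2+m(M_\pm+3\sigma e_\pm)^2\big)+2kds\gamma\\&+2d\xi_0\big(\Sigma_\mu-\Sigma_\nu+|k_+|M_+-|k_-|M_-\big)\\&+\sum_\pm e_\pm Q_{\mathcal M}(\Delta\pm\xi-k_\pm M_\pm)\\&-\sum_{\text{heavy mesons}}\mathrm{sgn}\,\mathrm{Re}(\mu+\nu)\;Q_\Lambda(\mu+\nu).\end{aligned}$$

We check with (2.5) that this is independent of $M_\pm$, listing the contributions line by line.

- The coefficient of $M_+^2$ is $dsk_+-dk_+|k_+|+dk_+|k_+|-dsk_+=0$.
- The coefficient of $M_+M_-$ is $0+2dk_{\mu\nu}+0-2dk_{\mu\nu}=0$.
- For $k_+>0$, the coefficient of $M_+$ is $|k_+|$ times
$$6\sigma m+d(2\xi-\Sigma_\mu+\Sigma_\nu)+\big(d(\Sigma_\mu+\Sigma_\nu-2\xi)+6\sigma n\big)-2d(\Sigma_\nu+3\sigma s)=0.$$
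For $k_+<0$, exchange $\Sigma_\mu$ and $\Sigma_\nu$.

The terms in $M_-$ follow by charge conjugation. Thus $\Theta(M)=\Theta(0)$. The signed numbers of heavy mesons containing a given light $\mu$, a given light $\nu$, or no light field are $k_\mu$, $k_\nu$ and $k_{\mu\nu}$. So $\Theta(0)$ is (2.7), and Theorem 1 is proved. ∎

## 7 A duality with a free adjoint mass

Propositions 1 and 2 do not require $\tau=\tau_*$. Consider $U(n)_0$ with $s$ flavors and

$$W=\mathrm{Tr}\,XY^2+\tilde QXQ .$$

This sets $\nu_a=2\sigma-\mu_a$ and leaves $\tau$ free. The theory is $\mathcal N=4$ SQCD coupled to one more adjoint. The following identity is an analogue of the $\mathcal N=4$ Seiberg-like duality of [25].

**Theorem 2.** *Let $b>0$, $\tau\in(0,2)\,\omega$, $\nu_a=2\sigma-\mu_a$, and $n=s+r$ with $0\le r\le s$. For large $\mathrm{Re}\,\xi$, with both tails tilted upwards,*

$$\begin{aligned}Z_{n,0}(\mu;\nu;\xi)={}&e^{2\pi i\xi\sum_a(\mu_a-\nu_a)}\,Z_{2s-n,0}(\nu;\mu;\xi)\\&\times\prod_\pm\Big\{\Gamma\big(\omega-\tfrac r2\tau\pm\xi\big)\prod_{j=1}^r\Gamma\big((\tfrac{r+1}2-j)\tau\pm\xi\big)\,\Gamma\big((2j-r)\tau\pm2\xi\big)\Big\}.\end{aligned}$$

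*Proof.* By continuity we may take $b^2\notin\mathbb R$ and $\tau,\mu$ generic. Formula (3.4) is holomorphic in $\nu$ at these values. The factor $\Gamma(\nu_a+A_1)=\Gamma(2\omega)=0$ leaves only the shapes $(0,0)$, $(1,0)$ and $(1,1)$.

Put $H=1+y$, $V^c=HM-V_S$ and $V_{S'}=y^3V^{c*}$. This is a bijection onto the vacua of the dual theory.

Now $T_S\simeq(1-t)MV_S^*+\kappa V_SV_S^*$. Substitute $V_S=HM-V^c$. The coefficient of $MM^*$ is $t+y+ty+y^2\simeq0$. By (3.1), the rest is equivalent to

$$(1-t)y^3MV^{c*}+\kappa V^cV^{c*}\simeq T_{S'} .$$

So the perturbative factors agree.

As unordered sets, the data (4.3) again satisfy $u'=3\sigma-\tau-u$ and $p'=2\omega-3\sigma-p$. Hence $\mathcal V_S=\mathcal W\mathcal V_{S'}$, now with $D=t^{-r/2}$. At this value, the fractions in (4.7) with denominators $1-t^j$ and $1-t^{2j}$ are finite geometric sums. By (A.3), $\mathcal W\tilde{\mathcal W}$ equals $e^{-6\pi ir\sigma\xi}$ times the stated product of gamma functions. Finally,

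$$\sum_{x\in S}x-\sum_{x\in S'}x-3r\sigma=\sum_a(\mu_a-\nu_a).\qquad∎$$

## 8 Conclusions

We have proved the $S^3_b$ identities for the whole D-type family of minimally and maximally chiral $U(n)_k$ dualities with odd $\ell$, including their global CS terms. We have also obtained a new $U(n)\leftrightarrow U(2s-n)$ identity with a free adjoint mass. The monopole singlets of charge two found in [10] arise from the $z^2$ term of the wall-crossing factor (4.7).

These are theorems about localized partition functions. They do not by themselves establish the equivalence of the IR fixed points, nor do they detect accidental symmetries. The parity of $\ell$ is essential in (3.8), and our argument says nothing about even $\ell$ or about the $E_7$ superpotential. The 4d index identity of Brodie duality is not addressed here either.

## A The function $\Gamma_h$

We use the conventions of [1, 3]; see also [26]. The function $\Gamma=\Gamma_h$ is symmetric in $\omega_1,\omega_2$. It has poles at $-L_+$ and zeros at $2\omega+L_+$, and it satisfies

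$$\Gamma(x+\omega_1)=[x]\,\Gamma(x),\qquad\Gamma(x)\Gamma(2\omega-x)=1,\qquad\Gamma(\omega)=1,\qquad\Gamma(-\epsilon)\sim\frac1{2\pi i\epsilon}. \tag{A.1}$$

In closed sectors that avoid the cones $\pm(\mathbb R_+\omega_1+\mathbb R_+\omega_2)$,

$$\Gamma(x)\sim e^{\mp\frac{\pi i}2Q(x)},\qquad\mathrm{Re}\,x\to\pm\infty. \tag{A.2}$$

For $b^2\notin\mathbb R$ and $\mathrm{Re}\,x\ll0$, Shintani's product formula reads

$$\Gamma(x)=e^{\frac{\pi i}2Q(x)}\exp\sum_{j\ge1}\frac1j\left(\frac{e^{2\pi ijx/\omega_2}}{1-e^{2\pi ij\omega_1/\omega_2}}+\frac{e^{2\pi ijx/\omega_1}}{1-e^{2\pi ij\omega_2/\omega_1}}\right). \tag{A.3}$$

For $b>0$, if $\mathrm{Im}\,x\ge0$ or $|\mathrm{Re}\,x|\ge1$, then

$$|\Gamma(\omega+x)|\le c\,\exp\big(\pi|\mathrm{Re}\,x|\,\mathrm{Im}\,x+c\,|\mathrm{Im}\,x|\big). \tag{A.4}$$

In a horizontal strip this follows from (A.2). In general, iterate (A.1), using $|[x]|\le2e^{\pi b|\mathrm{Re}\,x|}$ and the matching lower bound for $|\mathrm{Re}\,x|\ge1$.

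## References

1. F. Benini, C. Closset, S. Cremonesi, *Comments on 3d Seiberg-like dualities*, arXiv:1108.5373.
2. O. Aharony, *IR duality in d=3 N=2 supersymmetric USp(2N_c) and U(N_c) gauge theories*, hep-th/9703215.
3. F. J. van de Bult, *Hyperbolic hypergeometric functions*, PhD thesis, Amsterdam, 2007.
4. H. Kim, J. Park, *Aharony dualities for 3d theories with adjoint matter*, arXiv:1302.3645.
5. A. Amariti, M. Fazzi, *Dualities for three-dimensional N=2 SU(N_c) chiral adjoint SQCD*, arXiv:2007.01323.
6. S. Benvenuti, R. Comi, S. Pasquetti, M. Sacchi, *Deconfinements, Kutasov–Schwimmer dualities and D_p[SU(N)] theories*, arXiv:2407.11134.
7. C. Hwang, S. Kim, *S-confinement of 3d Argyres–Douglas theories and the Seiberg-like duality with an adjoint matter*, arXiv:2407.11129.
8. J. H. Brodie, *Duality in supersymmetric SU(N_c) gauge theory with two adjoint chiral superfields*, hep-th/9605232.
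9. V. Niarchos, *R-charges, chiral rings and RG flows in three-dimensional Chern–Simons-matter theories*, arXiv:0903.0435.
10. C. Hwang, H. Kim, J. Park, *On 3d Seiberg-like dualities with two adjoints*, arXiv:1807.06198.
11. A. Amariti, S. Rota, *Webs of 3d N=2 dualities with D-type superpotentials*, arXiv:2204.06961.
12. A. Amariti, D. Morgante, *Chiral dualities for SQCD₃ with D-type superpotential*, arXiv:2209.12673.
13. A. Amariti, C. Mascherpa, *From the balcony to the stage: 3d D_{k+2} two-node dualities*, arXiv:2612.27121.
14. M.-x. Huang, G.-f. Ren, X. Wang, *Superconformal index identities for dual gauge theories*, arXiv:2611.34487.
15. S. Pasquetti, *Factorisation of N=2 theories on the squashed 3-sphere*, arXiv:1111.6905.
16. J. Gomis, B. Le Floch, *M2-brane surface operators and gauge theory dualities in Toda*, arXiv:1407.1852.
17. C. Hwang, P. Yi, Y. Yoshida, *Fundamental vortices, wall-crossing, and particle-vortex duality*, arXiv:1703.00213.
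18. R. Ohkawa, J. Shiraishi, *K-theoretic wall-crossing formulas and multiple basic hypergeometric series*, arXiv:2402.04571.
19. A. Neguţ, *The shuffle algebra revisited*, arXiv:1209.3349, and the work of B. Feigin and A. Odesskii cited there.
20. G. Felder, M. Müller-Lennert, *Analyticity of Nekrasov partition functions*, arXiv:1709.05232.
21. E. Sysoeva, A. Bykov, *Recurrence relation for instanton partition function in SU(N) gauge theory*, arXiv:2209.14949.
22. N. Hama, K. Hosomichi, S. Lee, *SUSY gauge theories on squashed three-spheres*, arXiv:1102.4716.
23. H. Nakajima, K. Yoshioka, *Instanton counting on blowup. I*, math/0306198.
24. G. Gasper, M. Rahman, *Basic hypergeometric series*, 2nd ed., Cambridge University Press, 2004.
25. I. Yaakov, *Redeeming bad theories*, arXiv:1303.2769.
26. S. N. M. Ruijsenaars, *First order analytic difference equations and integrable quantum systems*, J. Math. Phys. 38 (1997) 1069.
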